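\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{url}
\usepackage{hyperref}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{uw}[tw]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hh}{\widetilde{h}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Total self-similarity for smooth flows on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $C^\infty$ flow on the two-torus with a single fixed point
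which, with respect to its only non-atomic invariant probability measure, is
isomorphic to all its positive rescalings and is disjoint from its inverse.
We also prove that every $C^1$ flow on a closed surface, with any ergodic
measure, is disjoint from the horocycle flow on every compact quotient of
$SL_2(\R)$ and from all its $C^1$ time changes. This requires no assumption
on the fixed points and no Diophantine condition, and it fails for continuous
vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\cT=(T_t)_{t\in\R}$ be an ergodic flow on a standard probability space
and put $\cT\circ s=(T_{st})_{t\in\R}$ for $s\in\R^*$. The numbers $s$ for
which $\cT\circ s$ is isomorphic to $\cT$ form the group $I(\cT)$ of
\emph{scales of self-similarity}. The flow is \emph{totally self-similar} if
$I(\cT)\supset\R_+$. This is a strong property. All the maps $T_t$, $t>0$,
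are then isomorphic, the maximal spectral type is Lebesgue (it is symmetric
and quasi-invariant under dilations), and by a theorem of Ryzhikov the flow
is mixing of all orders, see \cite{Da-Ry}. The basic smooth example is the
horocycle flow, which acts in dimension three.

Most of what is known in dimension two concerns the absence of
self-similarities. It was proved for some special flows by Fr\k{a}czek and
Lema\'nczyk \cite{Fr-Le}, and for some smooth flows in each genus at least
two by Ku\l aga \cite{Ku}. Kanigowski, Lema\'nczyk and Ulcigrai
\cite{Ka-Le-Ul} showed that a typical Arnol'd flow is disjoint from all but
finitely many of its positive rescalings. Berk and Ulcigrai \cite{Be-Ul}
obtained disjointness of rational rescalings for typical locally Hamiltonian
flows with simple saddles in higher genus. On the other hand, horocycle flows
are loosely Bernoulli \cite{Ra-LB}. Together with
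\cite{Kat-mon,Or-Ru-We,Ko} this gives:
\begin{equation}\label{eq:LB}
\begin{gathered}
\text{every horocycle flow is isomorphic to a continuous}\\
\text{time change of a minimal linear flow on $\T^2$.}
\end{gathered}
\end{equation}
Fr\k{a}czek, Ku\l aga and Lema\'nczyk \cite{Fr-Ku-Le} used this fact to
exhibit a totally self-similar continuous flow on $\T^2$ without topological
self-similarities. They also asked whether an analytic flow on $\T^2$
preserving a smooth measure can have an irrational scale. Two basic questions
arise. Can the model in \eqref{eq:LB} be made smooth, if we allow fixed
points and arbitrary surfaces? Can a smooth surface flow be totally
self-similar at all? We show that the answer to the first question is
negative for compact quotients, and that the answer to the second is positive.

In Section~\ref{sec:horo} we prove that \emph{every $C^1$ flow on a closed
surface, with any ergodic invariant probability measure, is disjoint from
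every $C^1$ time change of the horocycle flow on a compact quotient of
$SL_2(\R)$}, see Theorem~\ref{tw:disj}. For Arnol'd flows with almost every
rotation number this is Theorem~1.3 of \cite{Ka-Le-Ul}, where the shearing in
the two flows is compared. We use no shearing on the surface, and compare
instead the \emph{speed} of the loosely Bernoulli property. On a surface, an
orbit of length $T$ can be matched monotonically with its own shifts along
pieces much longer than $\log T$. For horocycles this is impossible. The
argument uses Ratner's polynomial divergence and finite fibre theorem
\cite{Ra-join,Ra-rep}. Counting matched pieces scale by scale goes back to
\cite{Ra-sq}, see also \cite{Ka-Vi-We}. By \eqref{eq:LB}, the class $C^1$ of
the vector field cannot be replaced by $C^0$.

In the remaining sections we construct \emph{a $C^\infty$ flow $\cT$ on
$\T^2$ with one fixed point and one non-atomic invariant probability measure,
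for which $I(\cT)=\R_+$}, see Theorem~\ref{tw:main}. It is a limit of flows
whose orbits are all closed, as in the method of Anosov and Katok
\cite{An-Ka}. Smoothness is gained by working where the field is already very
small, an idea familiar from \cite{Kat-B}. Self-similarity comes from the
identity $\log(e^st)=\log t+s$. If a periodic pattern is read with the phase
$\Lambda\log t$, then a dilation of time only shifts the phase, however large
$\Lambda$ may be. In Section~\ref{sec:words} we use \eqref{eq:LB} to arrange
finitely many such logarithmic pieces so that all dilations of the
arrangement can be matched with one fixed word. In Section~\ref{sec:limit} we
build from these arrangements an abstract totally self-similar system. It is
realized on $\T^2$ in Section~\ref{sec:smooth}. In Section~\ref{sec:nonrev}
we show that it is disjoint from its inverse.

We do not claim that the invariant measure in this example is smooth. The
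existence of area-preserving examples and the analytic question of
\cite{Fr-Ku-Le} are not settled here.

\section{Surface flows and horocycle flows}\label{sec:horo}
In this section $\cS=(S_t)_{t\in\R}$ is the flow of a $C^1$ vector field on a
closed connected surface $M$.

\subsection{Parallel orbits on a surface}
The first lemma is a form of a classical finiteness argument, cf.\
\cite{Kat-inv}. Let $\Sigma$ be a compact arc transverse to the flow. Let
$x_0,\ldots,x_N$ be successive intersections of an orbit with $\Sigma$,
pairwise distinct and different from the endpoints of $\Sigma$. A
\emph{$P$-cluster} is a set of $P$ of these points which are consecutive
along $\Sigma$. A \emph{chain} is a sequence of $P$-clusters of the form
$\{x_{i_1+n},\ldots,x_{i_P+n}\}$, $0\le n\le n_0$.

\begin{lm}\label{lm:chains}
For $P\geq2$ the $P$-clusters can be divided into at most $C_MP$ chains,
where $C_M$ depends only on $M$.
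\end{lm}

\begin{proof}
Cut $M$ along $\Sigma$. We get a surface $M'$ whose boundary consists of two
copies $\Sigma^\pm$ of $\Sigma$. The orbit gives $N$ disjoint arcs in $M'$,
going from $\Sigma^+$ to $\Sigma^-$. Cut along these arcs as well. If a
resulting piece $F$ has $e\geq1$ copies of arcs in its boundary, put
$\iota(F)=\chi(F)-e/2$. Then $\sum_F\iota(F)=\chi(M')$. If $\iota(F)>0$ then
$F$ is a disc with $e=1$, so it contains an endpoint of $\Sigma$. There are
at most two such pieces. If $\iota(F)<0$ then $e\le6|\iota(F)|$. Hence, up to
a bounded number of pieces with a bounded number of sides, all pieces are
rectangles.

If the gap between $x_i$ and $x_{i'}$ on $\Sigma^+$ is a side of a rectangle,
then the opposite side is the gap between $x_{i+1}$ and $x_{i'+1}$ on
$\Sigma^-$. Thus, with a bounded number of exceptions, the map
$x_i\mapsto x_{i+1}$ sends neighbours to neighbours. It therefore sends all
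but $C_MP$ clusters to clusters, and every maximal chain ends with one of
these exceptional clusters.
\end{proof}

\begin{lm}\label{lm:subexp}
Let $\nu$ be an ergodic measure not supported on a fixed point. After
reversing time if necessary, the following holds. For each $\sigma>0$ and
$\nu$-a.e.\ $x$,
\[
\sup\{\dist(S_tx,S_tx'):\ 0\le t\le L,\ \dist(x,x')\le e^{-2\sigma L}\}\to0
\quad\text{as }L\to\infty.
\]
\end{lm}

\begin{proof}
By recurrence, the direction of the flow has Lyapunov exponent zero. There
are only two exponents, so the top one vanishes for $\cS$ or for its inverse.
Assume the former. Choose $n$, and then $r>0$, so that
$\psi(x)=\log\sup_{B(x,r)}\|DS_n\|$ satisfies $\int\psi\,d\nu<\sigma n$. By
the ergodic theorem, $\dist(S_tx,S_tx')\le C(x)e^{\sigma t}\dist(x,x')$ as
long as the right-hand side is smaller than $r$. (We take a real $n$ for
which $S_n$ is ergodic.)
\end{proof}

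\subsection{Divergence of horocycles}
Let $G=SL_2(\R)$ and let $\Gamma\subset G$ be a cocompact lattice. Put
\[
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
w(\alpha,c)=\begin{pmatrix}\alpha&0\\c&\alpha^{-1}\end{pmatrix}.
\]
Fix a positive $f\in C^1(\Gamma\backslash G)$ of mean one. The corresponding
time change is given by $\hh_ty=yu_s$, where
$t=\int_0^sf(yu_\sigma)\,d\sigma$. It acts on $G$ and on $\Gamma\backslash G$.
We say that $y'\in G$ is \emph{$\delta$-close} to $y\in G$ if
\[
y'=\hh_b(yw(\alpha,c))\quad\text{with}\quad|\alpha-1|,|b|,|c|\le\delta.
\]
Points of $\Gamma\backslash G$ are $\delta$-close if some of their lifts are.
Note that $(\alpha,c)$ is the first column of $y^{-1}y'$, so it does not
change when $y'$ moves along its orbit. Hence
\begin{equation}\label{eq:once}
\text{if $y'$ and $\hh_ty'$ are both $\delta$-close to $y$, then }
|t|\le2\delta.
\end{equation}
Fix a small $\delta_0\in(0,1/4)$. In particular, we require that at most one
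point of each $\Gamma$-orbit is $\delta_0$-close to a given point. The next
lemma is a variant of Ratner's basic estimate.

\begin{lm}\label{lm:window}
There is $C_0$ such that for each $\kappa>0$ there are $\delta,L_0>0$ with
the following property. Suppose that $L\geq L_0$ and that $\Gamma\hh_ty'$ is
$\delta$-close to $\Gamma\hh_ty$ for $t$ in a subset of $[0,L]$ of measure
$\kappa L$. Then some $\gamma y'$, $\gamma\in\Gamma$, is $\delta_0$-close to
$y$ with $|\alpha-1|\le C_0/L$ and $|c|\le C_0/L^2$.
\end{lm}

\begin{proof}
Write $\hh_ty=yu_s$. For a fixed $\gamma$, regard the coordinates
$\alpha,b,c$ of $\gamma\hh_ty'$ relative to $\hh_ty$ as functions of $s$. A
matrix computation shows that $c$ is constant, $\alpha'=-c$, and
\[
b'(s)=f(yu_s)-\alpha(s)^{-2}f\big(yu_sw(\alpha(s),c)\big).
\]
The right-hand side equals $(\alpha-1)F(yu_s)+o(|\alpha-1|)+O(|c|)$. Here $F$
is $2f$ minus the derivative of $f$ along the diagonal subgroup, so it is
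continuous and of mean $2$. Let $I$ be an interval of length $\ell$ and let
$\epsilon=\sup_I|\alpha-1|$. Then $|c|\le2\epsilon/\ell$. Unique ergodicity
of the horocycle flow and integration by parts give
\begin{equation}\label{eq:quad}
\Big|b(s)-b(s_0)-2\int_{s_0}^s(\alpha-1)\Big|\le\eta\,\epsilon\ell
\qquad(s,s_0\in I),
\end{equation}
where $\eta\to0$ uniformly as $\epsilon\to0$ and $\ell\to\infty$. The integral
of the affine function $\alpha-1$ over a suitable subinterval has modulus at
least $\epsilon\ell/4$. As $\delta_0$ is small, it follows that
\begin{equation}\label{eq:eps}
\epsilon\ell\le8\delta_0\quad\text{if $\ell$ is large and the points are
$\delta_0$-close on $I$.}
\end{equation}

Consider the maximal intervals of times $t\in[0,L]$ on which $\gamma\hh_ty'$
is $\delta_0$-close to $\hh_ty$. Taken for all $\gamma$, they are pairwise
disjoint. If one of them is $[0,L]$, then \eqref{eq:eps} proves the lemma.
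Suppose not, and let $I$ be such an interval, in the variable $s$, which
contains a time of $\delta$-closeness. At one of its ends
$|\alpha-1|=\delta_0$ or $|b|=\delta_0$. Hence $\ell\to\infty$ uniformly as
$\delta\to0$. By \eqref{eq:eps} we get $\epsilon\to0$, so $|b|=\delta_0$ at
that end. By \eqref{eq:quad}, $b$ differs on $I$ from a polynomial of degree
at most two by $o(\delta_0)$. Therefore the relative measure of
$\{|b|\le\delta\}$ in $I$ tends to zero with $\delta$. Summing over all $I$
we get a contradiction for small $\delta$.
\end{proof}

\begin{lm}\label{lm:count}
There is an integer $C_1$ such that for all $y,y'\in G$ and $R\geq1$ at most
$C_1$ elements $\gamma\in\Gamma$ have the following property: for some
$t,t'\in[0,R]$ the point $\gamma\hh_{t'}y'$ is $\delta_0$-close to $\hh_ty$
with $|c|\le1/R$.
\end{lm}

\begin{proof}
We have $y^{-1}\gamma y'=u_sw(\alpha,c)u_{s'}$ with $s,s'=O(R)$. Let
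$a=\operatorname{diag}(R^{1/2},R^{-1/2})$. Then $(ya)^{-1}\gamma(y'a)$ lies in
a fixed compact subset of $G$. The number of such $\gamma$ is uniformly
bounded because $\Gamma$ is cocompact.
\end{proof}

\subsection{Disjointness}
The flow $\hh$ on $\Gamma\backslash G$ is mixing \cite{Ma} and has Ratner's
property \cite{Ra-rep}. By Ratner's theorem \cite{Ra-join,Ra-rep}, every
ergodic joining of $\hh$ with an ergodic flow is either the product measure
or a finite extension of the latter flow.

\begin{tw}\label{tw:disj}
Let $\cS$ be the flow of a $C^1$ vector field on a closed surface and let
$\nu$ be an ergodic invariant probability measure. Then $(\cS,\nu)$ is
disjoint from every $C^1$ time change of the horocycle flow on a compact
quotient of $SL_2(\R)$.
\end{tw}

\begin{proof}
Rescaling both flows, we may assume that $f$ has mean one. Since $\hh$ is
mixing, we may assume that $\nu$ is aperiodic. The inverse of $\hh$ is a flow
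of the same kind, for a conjugate of $\Gamma$ by $\operatorname{diag}(1,-1)$.
So we may also assume the conclusion of Lemma~\ref{lm:subexp}.

Suppose that there is a non-product ergodic joining. Its fibres give a
measurable equivariant map $\Psi$ from $M$ to the $k$-point subsets of
$\Gamma\backslash G$, for some $k$. Let $K\subset M$ be a compact set with
$\nu(K)>0.9$ on which $\Psi$ is continuous. Take $\delta$ from
Lemma~\ref{lm:window} for $\kappa=1/(2k)$, and put $P=C_1k+2$. Let $\Sigma$
be a transverse arc through a non-periodic point of the support of $\nu$, so
short that all return times exceed $1$. Below, $C$ denotes constants which
depend only on these data.

Fix a large $A$ and a typical point $x$. Let $x_i=S_{t_i}x$, $0\le i\le N$,
be its first visits to $\Sigma$, where $N$ is large. Put
\[
T=t_N\le CN,\qquad L=A\log N,\qquad\Psi(x)=\{\Gamma y_1,\ldots,\Gamma y_k\}.
\]
The diameters of all $P$-clusters add up to at most $P|\Sigma|$. Hence all
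but $o(N)$ of them are smaller than $N^{-2/3}$. Apply Lemma~\ref{lm:subexp}
with $\sigma=1/(3A)$, the ergodic theorem for $K$, Egorov's theorem, and the
ergodic theorem for the return map to $\Sigma$. We find that at least $N/2$
clusters $\{x_{i_1},\ldots,x_{i_P}\}$, $i_1<\dots<i_P$, are \emph{regular} in
the following sense. During the time $[0,L]$ the orbits of their points stay
within distance $o(1)$ of one another, and each spends time at least $0.8L$
in $K$.

Take a regular cluster and $2\le p\le P$. There is $j\le k$ such that
$\Gamma\hh_{t_{i_p}+t}y_j$ is $\delta$-close to $\Gamma\hh_{t_{i_1}+t}y_1$
for $t$ in a subset of $[0,L]$ of measure $\kappa L$. By
Lemma~\ref{lm:window} there is $\gamma\in\Gamma$ such that
\begin{equation}\label{eq:witness}
\gamma\hh_{t_{i_p}}y_j\text{ is $\delta_0$-close to }\hh_{t_{i_1}}y_1,\quad
|\alpha-1|\le C_0/L,\quad|c|\le C_0/L^2.
\end{equation}
Call $(j,\gamma)$ a \emph{witness}. The number $c$ is the lower left entry of
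$y_1^{-1}\gamma y_j$, so it depends only on the witness. By \eqref{eq:once},
different $p$ have different witnesses. By Lemma~\ref{lm:count}, at most
$C_1k<P-1$ witnesses have $|c|\le1/T$. Thus each regular cluster has a witness
with
\begin{equation}\label{eq:scale}
\frac1{2R}<|c|\le\frac1R,\qquad\text{where $R\in[L,T]$ is a power of two.}
\end{equation}

Fix $R$, $p$, $j$ and one of the chains from Lemma~\ref{lm:chains}. Along the
chain both coordinates of $(t_{i_1},t_{i_p})$ increase. These points
therefore meet at most $CT/R$ squares of the grid of side $R$. By
Lemma~\ref{lm:count}, at most $CT/R$ witnesses satisfying \eqref{eq:scale}
occur. For a given witness, $\alpha$ is an affine function of the horocycle
time with slope $-c$. So \eqref{eq:witness} confines $t_{i_1}$ to an interval
of length $CR/L$, and the witness serves at most $CR/L$ clusters of the
chain. Summing over $R$, $p$, $j$ and the chains, we get
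\[
\frac N2\le C\,\frac{T\log T}{L}\le\frac{CN}{A}.
\]
This is false for large $A$.
\end{proof}

Together with \eqref{eq:LB} this gives the following.

\begin{wn}
The horocycle flow on a compact quotient of $SL_2(\R)$ is isomorphic to the
flow of a continuous vector field on $\T^2$. It is not a factor of the flow
of any $C^1$ vector field on a closed surface, whatever the invariant
probability measure.
\end{wn}

\section{Words and their dilations}\label{sec:words}
In this section $C$ denotes absolute constants and $\vep,\delta$ are small.

\subsection{Closeness of words}
A \emph{word} $W$ is a partition of an interval $[0,|W|]$ into finitely many
intervals, called \emph{teeth}. Each tooth carries a label from an Abelian
group. The tooth $[t_0,t_0+\lambda]$ has the \emph{pole} $t_0-\lambda$ and the
\emph{coordinate} $D(t)=t-t_0+\lambda\in[\lambda,2\lambda]$, which is the
distance to the pole. We write $e^\theta W$ for the dilated word, $W+b$ for
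the word with $b$ added to all labels, and $W^m$ for the concatenation of $m$
copies of $W$.

We write $V\sim_\vep W$ if there is an increasing piecewise $C^1$ bijection
$\kappa:[0,|V|]\to[0,|W|]$ with $|\log\kappa'|\le\vep$ which maps some teeth
of $V$ onto teeth of $W$ with the same labels, these teeth covering a
proportion at least $1-\vep$ of each word. We may take $\kappa$ affine on each
tooth. The relation is preserved by concatenation, and
$V\sim_\vep W\sim_\vep W'$ implies $V\sim_{C\vep}W'$.

\begin{uw}\label{uw:ends}
Suppose that the teeth of $W$ are shorter than $\vep|W|$, and that $W'$ is
obtained by removing an initial and a final subword of total length at most
$\vep^2|W|$. Then $W'\sim_{C\vep}W$. Indeed, let $\kappa$ be the inclusion on
the middle part of $W'$, and let it be affine on two end parts of length
between $\vep|W|$ and $2\vep|W|$.
\end{uw}

\begin{lm}\label{lm:AB}
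For all $J,\vep>0$ there are unlabelled words $A,B$, with teeth of length at
least $1$, such that for each $\theta\in[0,J]$ we have
$e^\theta A\sim_\vep B^m$ for some $m$.
\end{lm}

\begin{proof}
By \eqref{eq:LB} we may regard a horocycle flow $(h_t)$ as the flow on $\T^2$
of a field $v\cdot X$. Here $X$ is constant of irrational slope and $v>0$ is
continuous. The geodesic flow becomes a measure-preserving flow $(g_\theta)$
with $g_\theta h_t=h_{e^\theta t}g_\theta$. Fix $\delta>0$. Take the height
function of a tall Rokhlin tower for $(g_\theta)$ and apply Lusin's theorem.
We get a continuous $\rho:\T^2\to\R$ such that for each $\theta\in[0,J]$
\begin{equation}\label{eq:rho}
\rho\circ g_\theta=\rho+\theta\quad\text{off a set of measure less than }\delta.
\end{equation}

Call two piecewise continuous functions $r,r'$ on compact intervals
\emph{$\delta$-similar} if there is an increasing piecewise $C^1$ bijection
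$\kappa$ of these intervals with $|\log\kappa'|\le\delta$ such that
$|r'\circ\kappa-r|<\delta$ off a set of relative measure $\delta$.

If $y$ is close enough to $0$, then $h_{\kappa(t)}y=h_t0+y$ with
$\kappa'(t)=v(h_t0)/v(h_t0+y)$. Hence $|\log\kappa'|\le\delta$ and
$|\rho(h_{\kappa(t)}y)-\rho(h_t0)|<\delta$ for all $t$. By minimality, every
orbit comes that close to $0$ within a bounded time $t_0$. Let
$r_*(t)=\rho(h_t0)$ for $0\le t\le t_0/\delta^2$. Any long orbit splits into
pieces which follow $r_*$, waiting times at most $t_0$, and a bounded
remainder. Absorbing the last two as in Remark~\ref{uw:ends}, we see that for
all $y$ and all large $T$ the function $\rho(h_ty)$, $0\le t\le T$, is
$C\delta$-similar to a concatenation of copies of $r_*$.

It suffices to treat $\theta$ in a finite $\delta$-net of $[0,J]$. Take a
typical $y$ and a large $T$, and put $r(t)=\rho(h_ty)$ on $[0,T]$. By
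\eqref{eq:rho} and the ergodic theorem, the function
$r_\theta(t)=r(e^{-\theta}t)+\theta$ equals $\rho(h_tg_\theta y)$ off a subset
of $[0,e^\theta T]$ of relative measure $\delta$. So $r_\theta$ is
$C\delta$-similar to a concatenation of some number $m$ of copies of $r_*$.

Partition the domain of $r$ so that the tooth containing $t$ has length
$\lambda e^{r(t)+o(1)}$, where $\lambda\to0$. Call this word $A$, and define
$B$ in the same way from $r_*$. Then $e^\theta A$ is such a partition for
$r_\theta$. Up to relative measure $C\delta$, the domain of $r_\theta$ is
covered by finitely many separated intervals on which $r_\theta$ and the
function matched with it are within $C\delta$ of one constant. Over such an
interval and over its image, the lengths of the teeth agree up to a factor
$e^{\pm C\delta}$. For small $\lambda$ so do their numbers. By
Remark~\ref{uw:ends} the two subwords are $C\sqrt\delta$-close. Hence
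$e^\theta A\sim_{C\sqrt\delta}B^m$. Finally, dilate $A$ and $B$ by a common
large factor.
\end{proof}

The point of the next lemma is the order of the quantifiers.

\begin{lm}\label{lm:labels}
For all $J,\vep>0$ there is $H\in\N$ such that for each finite cyclic group
$\cA$ there is a word $B'$, with labels in $\cA$ and lengths of teeth in
$[1,H]$, with the following property. For each $N\in\N$ there are
\begin{itemize}
\item a word $W$ with labels in $\cA\times(N^{-1}\Z/\Z)$ and teeth of length
at least $1$,
\item numbers $0\le\omega_1\le\dots\le\omega_L\le H$ in $N^{-1}\Z$, where
$L\geq\vep^{-2}$,
\end{itemize}
such that for every $\theta\in[0,J]$ and $b\in\cA\times(N^{-1}\Z/\Z)$ we have
$e^\theta W+b\sim_\vep V^m$ for some $m\le H$. Here $V$ consists of $L$ copies
of $B'$, the $i$-th copy being given the second label $\omega_i\bmod1$.
\end{lm}

\begin{proof}
Take $A,B$ from Lemma~\ref{lm:AB} for $J$ and a small $\delta$, and put
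$E=\lceil\delta^{-2}\rceil$. The exponents $m$ in that lemma are bounded.
Given an element $a$ of finite order $N_a$, let $A[a]$ be the word obtained
by replacing each tooth of $A$ by $EN_a$ teeth of the same length as that
tooth, labelled $a,2a,\ldots,EN_aa$. Define $B[a]$ likewise. Such a run of
$EN_a$ teeth and its translate by a multiple of $a$ have a common subword
which misses at most $N_a$ teeth. So Remark~\ref{uw:ends} gives
\begin{equation}\label{eq:runs}
e^\theta A[a]+b\sim_{C\delta}B[a]^m\qquad\text{for }b\in\Z a.
\end{equation}

Let $a$ generate $\cA$ and put $A'=A[a]$, $B'=B[a]$. Let $K$ be large. To get
$W$, replace each tooth of $A[1/N]$, of length $\lambda$, by a block of
$\lfloor K\lambda/|A'|\rfloor$ copies of $A'$. Keep the label of the tooth as
the second label. Construct $V$ in the same way from $B[1/N]$ and $B'$. The
second labels in $V$ lift to a nondecreasing sequence bounded by $E$ times the
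number of teeth of $B$. Thus $H$ can be chosen independently of $\cA$ and $N$.

Regard the blocks as teeth. By \eqref{eq:runs} for $1/N$, the words
$e^\theta W+b$ and $V^m$ are then $C\delta$-close. Two matched blocks have the
same second label, and their lengths agree up to $e^{\pm C\delta}$. One of
them is a high power of $B'$. By \eqref{eq:runs} for $a$, the other is
$C\delta$-close to a power of $B'$. By Remark~\ref{uw:ends} they are
$C\sqrt\delta$-close. Hence $e^\theta W+b\sim_{C\sqrt\delta}V^m$.
\end{proof}

\subsection{Sweeps and their placements}\label{sec:sweeps}
Put $J_n=2^n\log2$ for $n\geq0$, and $\vep_n=c\,2^{-n}$ with a small absolute
$c$. For $n\geq1$ let $H_n$ be given by Lemma~\ref{lm:labels} for
$J_n,\vep_n$, and let $H_0=1$. Fix integers $j_n$ such that
\begin{equation}\label{eq:j}
H_n!\ \text{ divides }j_n,\qquad j_n\geq20H_nH_{n+1}^2.
\end{equation}
We shall use the cyclic groups
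\[
\cA_n=\prod_{k=1}^nN_{n,k}^{-1}\Z/\Z\subset\T^n .
\]
Here $N_{n,k}$ is a power of the $k$-th prime, strictly increasing in $n$.
For $\phi\in\T^n$ let $[\phi]\in\cA_n$ be obtained by rounding each coordinate
down. For $b\in\cA_n$ let $\bar b$ be its rounding down to
$\cA_{n-1}\times(N_{n,n}^{-1}\Z/\Z)$. Apply Lemma~\ref{lm:labels} with
$J_n$, $\vep_n$, $\cA_{n-1}$ and $N_{n,n}$. We get words $B_n'$, $W_n$, $V_n$
and numbers $\omega_1,\ldots,\omega_L$, which we extend $L$-periodically. Put
$P_n=|W_n|$.

We define inductively finite sets $\Theta_n\subset[0,J_n)$ containing $0$,
starting with $\Theta_0=\{0\}$. On a tooth of $B'_n$ the coordinate ranges
over some $[\lambda,2\lambda]$. Keep only
$[e^{C\vep_n}\lambda,2e^{-C\vep_n}\lambda]$, with $C$ large. From this remove
open neighbourhoods, of relative measure at most $\vep_n$, of the numbers $D$
with $\log D\in\Theta_{n-1}+J_{n-1}\Z$. List the remaining closed intervals in
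order, tooth after tooth, each with the label of its tooth. The list
\[
(\Delta_1,b_1),\ldots,(\Delta_d,b_d),\qquad b_l\in\cA_{n-1},
\]
is called the \emph{$n$-th sweep}. It does not depend on $\cA_n$. There are
integers $k_l\geq0$ with
\begin{equation}\label{eq:k}
\log\Delta_l-k_lJ_{n-1}\subset[0,J_{n-1})\setminus\Theta_{n-1},\qquad
e^{k_lJ_{n-1}}\le2H_n .
\end{equation}

\begin{lm}\label{lm:place}
The set $\Theta_n$ can be chosen so that for each component $I$ of
$[0,J_n)\setminus\Theta_n$ and each $b\in\cA_n$ there are $m=m(I,b)\le H_n$
and numbers $c_{i,l}$ $(1\le i\le mL+1$, $1\le l\le d)$ with the following
properties for all $\theta\in\overline I$.
\begin{enumerate}
\item[(i)] The intervals $e^\theta c_{i,l}+\Delta_l$ are pairwise disjoint,
lie in $(0,e^\theta P_n)$, and are ordered lexicographically in $(i,l)$.
\item[(ii)] A proportion greater than $1-2^{-n}$ of $[0,e^\theta P_n]$ is
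covered by those which are \emph{well placed}. This means that $i\le mL$ and
that the interval lies inside a tooth of $e^\theta W_n+\bar b$ with pole
$e^\theta c_{i,l}$ and label $(b_l,\omega_i)$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix $\theta$ and $b$. Append one more copy of $B'_n$ to $V_n^m$. By
Remark~\ref{uw:ends} the resulting word is $C\vep_n$-close to
$e^\theta W_n+\bar b$, by some map $\kappa$. Each of its teeth was shortened
by more than $\kappa$ can contract it. So the intervals $\Delta_l$ coming from
one tooth can be translated together into the interior of the image of that
tooth. If the tooth is matched, the translation by the pole of its image does
this. This gives (i) and (ii) for our $\theta$. Poles are multiplied by the
factor of dilation, so the same $c_{i,l}$ work for all nearby $\theta$. It
remains to use the compactness of $[0,J_n]$.
\end{proof}

We write $m(\theta,b)=m(I,b)$ for $\theta\in I$, and put $m=1$ for $n=0$.

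\begin{uw}\label{uw:order}
There will be one more parameter $\Lambda_n>0$ at each level. At step $n$ we
choose, in this order, an accuracy $\eta_n\le\eta_{n-1}/2$, the group $\cA_n$,
the word $W_n$ with its placements, the $(n+1)$-st sweep, and finally
$\Lambda_n\geq\Lambda_{n-1}+1$. The number $\Lambda_n$ will be very large with
respect to all earlier choices. From now on, the symbols $O(\cdot)$ and
$o(\cdot)$ at step $n$ refer to $\Lambda_n\to\infty$ with these choices fixed.
\end{uw}

\section{A self-similar inverse limit}\label{sec:limit}
Put $P_0=\tau_0=1$ and $\tau_n=\Lambda_n\tau_{n-1}P_{n-1}$. Let
\[
Z_n=[0,J_n)\times\T^n\times(\R/P_n\Z)
\]
with the normalized Lebesgue measure. We regard it as a torus. Define
\begin{align*}
U^n_t(\theta,\phi,z)&=(\theta,\phi,z+te^{-\theta}/\tau_n),\\
G^n_s(\theta,\phi,z)&=\big(\theta+s,\phi+s(\Lambda_1,\ldots,\Lambda_n),z\big)
\qquad\text{if }\theta+s\in[0,J_n).
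\end{align*}
Then $G^n_sU^n_t=U^n_{e^st}G^n_s$ wherever $G_s^n$ is defined. Let $D(z)\geq1$
and $\beta(z)\in\T^n$ be the coordinate and the label of $z\in[0,P_n)$ in the
word $W_n$. Define $\pi_n:Z_n\to Z_{n-1}$,
$\pi_n(\theta,\phi,z)=(\theta',\phi',z')$, by
\begin{equation}\label{eq:pi}
\begin{gathered}
r:=\theta+\log D(z)=kJ_{n-1}+\theta'\quad(k\in\Z),\qquad
\phi+\beta(z)=(\phi',\omega),\\
z'=P_{n-1}e^{kJ_{n-1}}(\Lambda_nr-\omega).
\end{gathered}
\end{equation}
Here $\omega\in\T$. The last formula makes sense because $e^{kJ_{n-1}}$ is a
positive integer.

The map $\pi_n$ preserves measure. Indeed, $\theta'$ is uniformly distributed
since $J_n=2J_{n-1}$, and $(\phi',z')$ is uniformly distributed for fixed
$(\theta,z)$. The map $G^n_s$ adds $s$ to $r$ and $\Lambda_ns$ to $\omega$.
Therefore
\begin{equation}\label{eq:piG}
\pi_nG^n_s=G^{n-1}_s\pi_n\quad\text{wherever both sides are defined.}
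\end{equation}
The map $U^n_t$ adds $t/\tau_n$ to $e^r$ as long as $z$ stays in its tooth.
Hence, off a set of measure $o(1)$ and uniformly for $|t|\le\Lambda_n^{3/5}$,
\begin{equation}\label{eq:taylor}
\pi_nU^n_t(\theta,\phi,z)=\Big(\theta',\ \phi',\
z'+\frac{e^{-\theta'}}{\tau_{n-1}}\Big(t-\frac{e^{-r}t^2}{2\tau_n}\Big)\Big)+o(1).
\end{equation}

Let $Z$ be the inverse limit of the probability spaces $Z_n$. Its points are
written $\zeta=(\zeta_n)$ with $\zeta_n=(\theta_n,\phi_n,z_n)$. Put
$\pi_{k,n}=\pi_{k+1}\circ\dots\circ\pi_n$. By \eqref{eq:taylor}, the
measure-preserving maps $\pi_nU^n_t$ and $U^{n-1}_t\pi_n$ differ by $o(1)$ in
measure, uniformly for $|t|\le\Lambda_{n-1}$. By Lusin's theorem this remains
true after composing them with any fixed measurable map. So, if the
$\Lambda_n$ grow fast enough, the limits in measure
\[
(U_t\zeta)_k=\lim_{n\to\infty}\pi_{k,n}U^n_t\zeta_n
\]
exist and define measure-preserving maps $U_t:Z\to Z$.

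\begin{uw}\label{uw:approx}
Suppose that finitely many measurable maps $F$ on $Z_n$ and an accuracy are
specified before $\Lambda_{n+1}$ is chosen. By the same argument we may
require that, for all $|t|\le\Lambda_n$, the maps $F((U_t\zeta)_n)$ and
$F(U^n_t\zeta_n)$ agree in measure to that accuracy.
\end{uw}

\begin{pr}\label{pr:G}
For each $s\in\R$ there is an automorphism $G_s$ of $Z$ such that
$G_sU_t=U_{e^st}G_s$ for all $t\in\R$.
\end{pr}

\begin{proof}
The map $G^n_s$ is undefined on a set of measure at most $|s|/J_n$, and these
numbers are summable. So for a.e.\ $\zeta$ the points $G^n_s\zeta_n$ are
defined for all large $n$. By \eqref{eq:piG} they determine a point
$G_s\zeta\in Z$. The distribution of its $n$-th coordinate differs from the
Lebesgue measure by an amount tending to zero in total variation. Hence $G_s$
preserves measure. Its inverse is $G_{-s}$.

Let $n>k$. Off a set of measure $O(\sum_{i\geq k}|s|/J_i)$ we have
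\[
\pi_{k,n}U^n_{e^st}(G_s\zeta)_n=\pi_{k,n}G^n_sU^n_t\zeta_n
=G^k_s\pi_{k,n}U^n_t\zeta_n.
\]
Letting $n\to\infty$ we get $(U_{e^st}G_s\zeta)_k=(G_sU_t\zeta)_k$ off a set
of measure of the same order. The $k$-th coordinate determines the lower
ones, so it remains to let $k\to\infty$.
\end{proof}

Call $(\theta,\phi,z)\in Z_n$ \emph{good} if $\theta\notin\Theta_n$ and
$e^\theta z$ lies in an interval which is well placed for $\theta$ and
$b=[\phi]$, at least a fixed small distance from its ends. We fix this
distance before $\Lambda_n$, so that the good points have measure at least
$1-2^{-n}$. For a good point and the corresponding indices $(i,l)$, the
quantities in \eqref{eq:pi} satisfy
\begin{equation}\label{eq:good}
e^r\in\Delta_l,\qquad k=k_l,\qquad[\phi']=b_l,\qquad
\omega\text{ has a lift }\widetilde\omega\in[\omega_i,\omega_i+N_{n,n}^{-1}).
\end{equation}

\section{Smooth realization on $\T^2$}\label{sec:smooth}
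\subsection{Boxes}
A \emph{box} for a vector field on $\T^2$ is a rectangle with sides parallel
to the axes on which the field equals $v\partial_2$. The constant $v>0$ is its
\emph{speed}. The next lemma allows us to prescribe the holonomy and the
transit time of a box, at a $C^k$ cost proportional to its speed.

\begin{lm}\label{lm:box}
Let $\Phi$ be a diffeomorphism of $[0,1]$ and $\psi$ a positive smooth
function, with $\Phi=\mathrm{id}$ and $\psi=1$ near $0$ and $1$. There is a
smooth field on $[0,1]^2$ with positive vertical component whose orbit from
$(u,0)$ reaches $(\Phi(u),1)$ at time $\psi(u)$. It equals $\partial_2$ near
the boundary and over every interval on which $\Phi=\mathrm{id}$ and
$\psi=1$. It stays bounded in $C^\infty$ when $\Phi$, $\Phi^{-1}$, $\psi$ and
$1/\psi$ do.
\end{lm}

\begin{proof}
Suppose that $\psi\geq\psi_0>0$. Take a smooth function $\chi$, equal to $0$
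near $0$ and to $1$ near $1$, with $0\le\chi'\le1+\psi_0/2$. Move along the
curves $s\mapsto((1-\chi(s))u+\chi(s)\Phi(u),s)$ with
$dt/ds=1+(\psi(u)-1)\chi'(s)\geq\psi_0/2$.
\end{proof}

\subsection{Periodic approximations}
Let $(\Delta_l,b_l)$ be the $(n+1)$-st sweep. Together with it we fix disjoint
closed intervals $Y_1<Y_2<\dots$ in $(\frac18,\frac78)$ and increasing affine
bijections $r:Y_l\to\log\Delta_l$. For $y\in Y_l$ put
\[
\theta(y)=r(y)-k_lJ_n,\qquad j(l)=j_n/m(\theta(y),b_l).
\]
By \eqref{eq:k} and \eqref{eq:j}, $j(l)$ is an integer independent of $y$. We
shall construct smooth fields $X_n$ on $\T^2$, with positive vertical
component, such that:
\begin{enumerate}
\item[(a)] all orbits are closed, and each meets exactly once a closed
transversal $\Sigma_n$, which has a coordinate $y\in\T$;
\item[(b)] the arc $\frac18\le y\le\frac78$ is the top side of a box $Q_n$, of
speed $v_n$, and $y$ is an affine coordinate on it;
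\item[(c)] the orbit of $y\in Y_l$ has period $j(l)\tau_nP_ne^{\theta(y)}$.
\end{enumerate}
Let $(T^n_t)$ be the flow of $X_n$. For $y\in Y_l$ we say that the point
$T^n_ty$ \emph{represents} each of the points
\[
(\theta(y),\phi,te^{-\theta(y)}/\tau_n)\in Z_n,\qquad[\phi]=b_l.
\]
This is consistent by (c). If $p$ represents $\zeta_n$, then $T^n_tp$
represents $U^n_t\zeta_n$. For $X_0$ we take a vertical field of suitable
speed and a horizontal circle $\Sigma_0$.

\begin{pr}\label{pr:step}
Let $n\geq1$, and let $X_{n-1}$ and $\eta_n$ be given. If $N_{n,n}$ is large
enough, then for arbitrarily large $\Lambda_n$ there are a field $X_n$
satisfying \emph{(a)--(c)} and a measurable map $\Xi_n:Z_n\to\T^2$ with the
following properties.
\begin{enumerate}
\item[(i)] If $\zeta_n$ is good, then $\Xi_n(\zeta_n)$ represents
$\pi_n\zeta_n$ and lies within $\eta_n$ of every point representing $\zeta_n$.
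\item[(ii)] The box $Q_n$ lies in the interior of $Q_{n-1}$. Its sides are at
most half as long as those of $Q_{n-1}$, and their lengths do not depend on
$\Lambda_n$. Its speed is $v_n=v_{n-1}/\Lambda_n$.
\item[(iii)] Off $Q_{n-1}$ we have $X_n-X_{n-1}=o(1)$ in $C^\infty$. Moreover
$\|X_n-X_{n-1}\|_{C^n}\le K_nv_{n-1}+o(1)$, where $K_n$ depends only on $n$,
the size of $Q_{n-1}$ and the intervals $Y_l$ of the $n$-th sweep.
\end{enumerate}
\end{pr}

\begin{proof}
In this proof $\Delta_l,b_l,k_l,Y_l,j(l)$, $1\le l\le d$, refer to the $n$-th
sweep, so the $Y_l$ lie in $\Sigma_{n-1}$. We write
\[
J=J_{n-1},\quad\Lambda=\Lambda_n,\quad N=N_{n,n},\quad j=j_n,\quad q=jL+1.
\]

\emph{Step 1. A slow drift across the closed orbits.} Choose closed intervals
$I_0<Y_1<I_1<\dots<Y_d<I_d$ in $(\frac18,\frac78)$. Choose a smooth
$\xi_0\geq0$, supported in $(\frac18,\frac78)\setminus\bigcup Y_l$, which is
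equal on each $I_l$ to a positive constant smaller than $|I_l|/5$. These
choices depend only on the $Y_l$. Let $\xi_1\geq0$ be smooth and such that
$\xi_1=0$ on each $I_l$, $\xi_1r'=j(l)e^{-k_lJ}$ on $Y_l$, and
$\xi_0+\xi_1>0$ everywhere. Put $\xi=\xi_0+\xi_1/\Lambda$. Given
$\vep_*>0$, we can take $\xi_1$ so large on most of the rest of the circle that
\begin{equation}\label{eq:outside}
\int_{\T\setminus\bigcup Y_l}\frac{dy}{\xi}\le\vep_*\Lambda
\qquad\text{for large }\Lambda.
\end{equation}
Let $F$ be the time-one map of $\xi\partial_y$. In the coordinate
$w=\int_0^ydy/\xi$ it is the translation $w\mapsto w+1$. The length of the
circle in this coordinate is continuous in $\Lambda$ and tends to infinity. We
use only those $\Lambda$ for which it belongs to $\Z-j/q$. On $Y_l$ we have
\[
r=\rho_l+\nu_lw,\qquad\nu_l=j(l)e^{-k_lJ}/\Lambda,
\]
with constants $\rho_l$.

We make $F$ the return map to $\Sigma_{n-1}$. First we realize the time-one
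map of $\xi_0\partial_y$ in the lower half of $Q_{n-1}$, using
Lemma~\ref{lm:box} with $\psi=1$. This map differs from $F$ by $O(1/\Lambda)$
in $C^\infty$. We remove the difference by a perturbation of size
$O(1/\Lambda)$ in a thin annulus just after $\Sigma_{n-1}$. By (c), the old
return time on $Y_l$ is $\tau_ne^{r(y)}\nu_l$. The same small perturbation can
therefore make the new one equal to $\tau_ne^{r(y)}(e^{\nu_l}-1)$.
Consequently, while an orbit drifts through $Y_l$, it crosses $\Sigma_{n-1}$
at the successive points $y$ at the times
\begin{equation}\label{eq:clock}
\tau_n(c+e^{r(y)})
\end{equation}
for some constant $c$. We call $c$ the \emph{pole of the passage}.

\emph{Step 2. Slow boxes.} Over each $I_l$, in the interior of the upper half
of $Q_{n-1}$, take a rectangle $R_l$ of fixed height whose base is an interval
between two consecutive integer values of $w$. We can do this so that both
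adjacent unit intervals also lie over $I_l$. Let $\chi_l$ be a product of two
bump functions with values in $[0,1]$. We take it equal to $1$ exactly on
$R_l$, and supported over these three intervals in the interior of the upper
half of $Q_{n-1}$. Up to translation, $R_l$ and $\chi_l$ depend only on
$\xi_0$ and the size of $Q_{n-1}$. Multiply the field by
$1-(1-\Lambda^{-1})\sum_l\chi_l$. The $R_l$ become boxes of speed
$v_n=v_{n-1}/\Lambda$, with a horizontal coordinate $u\in[0,1]$. So far the
field has changed as allowed in (iii). All further changes are made inside
the $R_l$ by Lemma~\ref{lm:box}, with data bounded independently of $\Lambda$.
They are therefore $o(1)$ in $C^\infty$.

\emph{Step 3. Holonomies.} Let $E_h=(h+[\frac18,\frac78])/q$ for $0\le h<q$.
On the convex hull of these intervals choose a smooth function $\Omega$, with
$\Omega'>0$ and values in $[0,H_n+2]$, such that
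\begin{equation}\label{eq:Omega}
\Omega(E_h)\subset[\omega_i,\omega_i+N^{-1})\qquad
\text{for }(i-1)j\le h<ij,\ 1\le i\le L.
\end{equation}
This is possible because $\omega_1\le\dots\le\omega_L$. Take
$\sigma_l\in[j(l)/4,j(l)/4+1)$ such that
$s_l:=\sigma_l+e^{k_lJ}\Lambda\rho_l$ is an integer. Put
\[
\Phi_l(u)=\big(e^{k_lJ}\Omega(u)+\sigma_l\big)/j(l).
\]
By \eqref{eq:j} and \eqref{eq:k}, the values lie in $[\frac14,\frac34]$.
Extend $\Phi_l$ to a diffeomorphism of $[0,1]$ which is the identity near the
ends, with bounds independent of $\Lambda$. Put
$\Phi_0=\Phi_{d+1}=\mathrm{id}$, and give the box $R_l$ the holonomy
$\Phi_{l+1}\circ\Phi_l^{-1}$. In $R_d$ we leave a thin top strip untouched.

A \emph{round} is a piece of orbit between two successive exits from $R_d$.
Suppose that it enters $R_0$ at $u$. Then it crosses $Y_l$ at points with
$w\in\Phi_l(u)+\Z$. If $u\in\bigcup E_h$, these crossings satisfy
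\begin{equation}\label{eq:phase}
e^{k_lJ}\big(\Lambda r(y)-\Omega(u)\big)\in s_l+j(l)\Z.
\end{equation}
The round leaves $R_d$ at $u$, and the next one enters $R_0$ at
$u+j/q\bmod1$. The maps $\Phi_l$ conjugate the return map to $\Sigma_{n-1}$
with the rational rotation $F$. So all orbits are closed, and they are the
fibres of a smooth circle bundle with the base coordinate $y'=qu\bmod1$. Let
$Q_n$ be the part of the top strip of $R_d$ over $E_{q-1}$. Extend its top
side to a section $\Sigma_n$ of the bundle. This gives (a), (b) and (ii).

The orbit of $y'\in[\frac18,\frac78]$ consists of $q$ rounds, with
$u=(y'+h)/q\in E_h$. There are first $j$ cycles of $L$ rounds. The $i$-th
round of the $e$-th cycle has $h=ij-e$, where $1\le i\le L$ and $1\le e\le j$.
Then comes one extra round, with $h=q-1$.

\emph{Step 4. Transit times.} Let $y'$ lie in one of the intervals attached
to the $(n+1)$-st sweep, and let $b$ be its label. Put $\theta=\theta(y')$ and
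take $m$ and $c_{i,l}$ from Lemma~\ref{lm:place}. Divide the $q$ rounds into
$j/m$ groups of $mL$ rounds, adding the extra round to the last group. We
prescribe the following timetable.
\begin{itemize}
\item Each group takes time $\tau_ne^\theta P_n$.
\item With time counted from the beginning of the group, the passage through
$Y_l$ in its $i$-th round has the pole $e^\theta c_{i,l}$.
\item Within a group, the $i$-th round ends at $\tau_n$ times the midpoint of
the gap between $e^\theta c_{i,d}+\Delta_d$ and $e^\theta c_{i+1,1}+\Delta_1$,
unless it is the last round of the group.
\end{itemize}
This gives (c). It also determines the transit times through
$R_0,\ldots,R_d$ as smooth functions of $u$ on finitely many disjoint closed
intervals. We must check that, after division by $\tau_n$, they are bounded in
$C^\infty$ and bounded below by a positive constant.

By \eqref{eq:clock}, the passage through $Y_l$ occupies the time interval
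$\tau_n(e^\theta c_{i,l}+\Delta_l)$, up to $O(1)$ at each end. By
Lemma~\ref{lm:place}(i), each $R_l$ must thus be crossed within a prescribed
gap of length at least a positive constant times $\tau_n$. The rest of this
gap is made up of the following parts.
\begin{itemize}
\item The return times from Step~1 for the crossings off $\bigcup Y_l$. By
\eqref{eq:outside} there are at most $\vep_*\Lambda+O(1)$ of them. Each is
bounded, with all its derivatives in $w$, and the bound for the values is
independent of $\vep_*$.
\item The delay caused by $\chi_l$ directly below and above $R_l$. It does not
depend on $u$, and it is $o(\Lambda)$ because $\chi_l<1$ there.
\item The delay caused by $\chi_l$ over the two adjacent unit intervals. It is
$O(1)$ in $C^\infty$, because the numbers $\Phi_l(u)$, $u\in\bigcup E_h$, stay
in a compact subset of $(0,1)$.
\item For $l=d$, the time spent in the top strip. It is a constant multiple of
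$\Lambda$ times the height of the strip.
\end{itemize}
The ratio $\tau_n/\Lambda$ is fixed. So our claim holds if $\vep_*$ and the
height of the strip are small enough. The unmodified transit time through
$R_l$ is also a fixed multiple of $\Lambda$. Hence the required functions
$\psi$ extend to $[0,1]$ with $\psi$ and $1/\psi$ bounded in $C^\infty$.
Lemma~\ref{lm:box} now gives $X_n$, and (iii) holds.

\emph{Step 5. The map $\Xi_n$.} Let $\zeta_n=(\theta,\phi,z)$ be good, and use
the notation of \eqref{eq:pi} and \eqref{eq:good}. Let $y\in Y_l$ be the point
with $r(y)=r$. Put
\[
\Xi_n(\zeta_n)=T^{n-1}_{t_*}y,\qquad
t_*=\tau_{n-1}P_{n-1}e^{\theta'}\big(e^{kJ}(\Lambda r-\widetilde\omega)-s_l\big).
\]
Since $s_l\in\Z$, this point represents $\pi_n\zeta_n$. Off the good set
define $\Xi_n$ to be constant.

Let $p$ represent $\zeta_n$. Then $p$ is reached at time
$\tau_ne^\theta z=\tau_n(e^\theta c_{i,l}+e^r)$ after the beginning of a
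group. This is during the passage through $Y_l$ in the $i$-th round of that
group. Let $y^-\in Y_l$ be the last crossing of $\Sigma_{n-1}$ before $p$, and
put $r^-=r(y^-)$. Then $0\le r-r^-<\nu_l$. By \eqref{eq:clock}, the time from
$y^-$ to $p$ is
\[
\tau_n(e^r-e^{r^-})=\tau_{n-1}P_{n-1}e^{\theta'}e^{kJ}\Lambda(r-r^-)+o(1).
\]
By \eqref{eq:phase}, modulo the $X_{n-1}$-period of $y$ this equals
\[
t_*+\tau_{n-1}P_{n-1}e^r(\widetilde\omega-\Omega(u))+o(1).
\]
By \eqref{eq:Omega} and \eqref{eq:good}, the middle term is at most
$2H_n\tau_{n-1}P_{n-1}/N$ in modulus. Finally, $y^-=y+o(1)$, and $X_n$ is
$o(1)$-close to $X_{n-1}$ near the $X_{n-1}$-orbits through $Y_l$. So
$\dist(p,\Xi_n(\zeta_n))\le\eta_n$ if first $N$ and then $\Lambda$ are large.
\end{proof}

\subsection{The limit flow}
By Remark~\ref{uw:order} and Proposition~\ref{pr:step}(ii), the constant
$K_{n+1}$ is known before $\Lambda_n$ is chosen. So we can make $K_{n+1}v_n$
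as small as we wish. Thus we may assume that $X_n$ converges in $C^\infty$ to
a field $X$. We may also assume that off $Q_{n-1}$ the vertical component
changes at step $n$ by a factor between $1-4^{-n}$ and $1+4^{-n}$. The boxes
$Q_n$ shrink to a point $p_*$. We have $X(p_*)=0$, and the vertical component
of $X$ is positive elsewhere. Let $\cT=(T_t)$ be the flow of $X$.

For a.e.\ $\zeta\in Z$ the points $\zeta_n$ are good for all large $n$. Then
$\Xi_{n+1}(\zeta_{n+1})$ represents $\zeta_n$, so it lies within $\eta_n$ of
$\Xi_n(\zeta_n)$. Hence the limit
\[
\Xi(\zeta)=\lim_{n\to\infty}\Xi_n(\zeta_n)
\]
exists, and $\dist(\Xi(\zeta),\Xi_n(\zeta_n))\le2\eta_n$ for large $n$. Let
$\mu$ be the image under $\Xi$ of the measure on $Z$.

\begin{pr}\label{pr:iso}
The parameters can be chosen so that $\Xi$ is one-to-one on a set of full
measure and $\Xi\circ U_t=T_t\circ\Xi$ a.e.\ for every $t$. Then
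$I(\cT,\mu)\supset\R_+$, and $\mu$ is the only $\cT$-invariant probability
measure with no atom at $p_*$. In particular, $\mu$ is ergodic.
\end{pr}

\begin{proof}
By Remark~\ref{uw:approx} we may assume that the distance between
$\Xi_n((U_t\zeta)_n)$ and $\Xi_n(U^n_t\zeta_n)$ tends to zero in measure. With
probability tending to one, $U^n_t\zeta_n$ is good and is represented by
$T^n_t\Xi_{n+1}(\zeta_{n+1})$. The latter point then lies within $\eta_n$ of
$\Xi_n(U^n_t\zeta_n)$. Letting $n\to\infty$ we get $\Xi\circ U_t=T_t\circ\Xi$.

The points representing elements of $Z_n$ form a compact set. On it the index
$l$ and the represented values $\theta$ and $z$ are continuous functions.
Given $\delta_n>0$, which may depend on $\Lambda_n$, we can therefore choose
$\eta_{n+1}$ so that the following holds. If $\zeta,\zeta'$ are eventually
good and $\Xi(\zeta)=\Xi(\zeta')$, then for all large $n$ the points
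$\zeta_{n+1},\zeta'_{n+1}$ have the same index $l$, we have
$[\phi_n]=[\phi_n']$, and $(\theta_n,z_n)$ is within $\delta_n$ of
$(\theta'_n,z'_n)$. As $\zeta_n$ is good, $z_n$ and $z_n'$ lie in the same
tooth if $\delta_n$ is small. By \eqref{eq:pi}, each coordinate of
$\phi_n-\phi'_n$ is then independent of $n$ for large $n$. Since
$N_{n,k}\to\infty$, we get $\phi_n=\phi'_n$ for large $n$. For a fixed tooth
and fixed $\phi$ and $k$, the map $\pi_n$ is Lipschitz in $(\theta,z)$, with
some constant $M_n\geq1$. Taking $\delta_n\le(nM_1\cdots M_n)^{-1}$ we conclude
that $\zeta=\zeta'$.

Thus $\mu$ is invariant and non-atomic, and $I(\cT,\mu)\supset\R_+$ by
Proposition~\ref{pr:G}. The distribution of the minimal period is invariant
under dilations. Hence it gives no mass to $(0,\infty)$, and $\mu$-a.e.\ point
is non-periodic.

An invariant probability measure with no atom at $p_*$ is determined by its
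transverse measure on $\Sigma_0$, taken up to a constant factor. This measure
is finite and is invariant under the partially defined return map, which
preserves the cyclic order. The normalized transverse measure of $\mu$ is
non-atomic. Its distribution function is one-to-one a.e.\ and semiconjugates
the return map to a rotation. The rotation is irrational because $\mu$ is
aperiodic. Any other invariant probability measure of the return map is sent
by this monotone function to the Lebesgue measure, so it is the same measure.
\end{proof}

\section{Non-reversibility}\label{sec:nonrev}
Along each tooth the local period increases. We show that this is enough to
tell the future from the past.

\begin{pr}\label{pr:nonrev}
If the $\Lambda_n$ grow fast enough, then $(\cT,\mu)$ is disjoint from its
inverse.
\end{pr}

\begin{proof}
We work with the isomorphic ergodic flow $(U_t)$. In the course of the
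construction we choose functions $f_i\in L^2(Z_i)$ which form a dense subset
of $L^2(Z)$. For $i\le n$ approximate $f_i-E(f_i\,|\,\theta_n,\phi_n)$ in
$L^2(Z_n)$, to within $1/n$, by a finite sum
\[
f_{i,n}=\sum_{a\neq0}g_a(\theta_n,\phi_n)\,e^{2\pi\mathrm{i}az_n/P_n}
\]
with continuous $g_a$. The conditional expectation is the projection onto the
$U^n$-invariant functions. So for every $T$
\[
\limsup_{n\to\infty}\Big\|E(f_i\,|\,\theta_n,\phi_n)-\int f_i\Big\|_2\le
\Big\|\frac1T\int_0^Tf_i\circ U_t\,dt-\int f_i\Big\|_2 .
\]
By ergodicity, $f_{i,n}\to f_i-\int f_i$ in $L^2$.

Put $\Lambda=\Lambda_{n+1}$ and $T=\Lambda^{3/5}$. For $i,i'\le n$ consider
\begin{equation}\label{eq:corr}
\frac1T\int_0^Tf_{i,n}(\pi_{n+1}U^{n+1}_t\zeta_{n+1})\,
f_{i',n}(\pi_{n+1}U^{n+1}_{-t}\zeta'_{n+1})\,dt.
\end{equation}
Suppose that $\zeta_{n+1}$ and $\zeta'_{n+1}$ avoid the exceptional set in
\eqref{eq:taylor}. Then, up to $o(1)$, \eqref{eq:corr} is a linear combination,
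with bounded coefficients, of a bounded number of averages
\[
\frac1T\int_0^T\exp2\pi\mathrm{i}
\big((a\alpha-a'\alpha')t-(a\beta+a'\beta')t^2\big)\,dt,\qquad aa'\ne0.
\]
Here $\alpha,\alpha',\Lambda\beta,\Lambda\beta'$ lie between two positive
constants. If $aa'<0$, the first derivative of the phase is monotone and
bounded away from zero, so the average is $O(1/T)$. If $aa'>0$, the second
derivative has order $1/\Lambda$, so the average is $O(\Lambda^{1/2}/T)$ by
van der Corput's lemma. In both cases it is $o(1)$.

Thus, for large $\Lambda_{n+1}$, the integral of \eqref{eq:corr} against any
measure on $Z\times Z$ with the right marginals is at most $1/n$ in modulus.
By Remark~\ref{uw:approx}, at the cost of another $1/n$ we may replace
$U^{n+1}$ by $U$. If $\lambda$ is a joining of $(U_t)$ and $(U_{-t})$, this
gives $|\int f_{i,n}\otimes f_{i',n}\,d\lambda|\le2/n$. Letting $n\to\infty$ we
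see that $\lambda$ is the product measure.
\end{proof}

At each step we have imposed only finitely many conditions, in the order
described in Remark~\ref{uw:order}. Since $I(\cT)$ is a group,
Propositions~\ref{pr:iso} and~\ref{pr:nonrev} give the following.

\begin{tw}\label{tw:main}
There is a $C^\infty$ flow $\cT$ on $\T^2$ with exactly one fixed point and
exactly one non-atomic invariant probability measure $\mu$. The flow
$(\cT,\mu)$ is ergodic, isomorphic to $\cT\circ s$ for every $s>0$, and
disjoint from $\cT\circ s$ for every $s<0$. In particular, $I(\cT)=\R_+$.
\end{tw}

\begin{problem}
The holonomies $\Phi_l$ in the proof of Proposition~\ref{pr:step} distort
length in an essential way. It is through them that one parameter $u$ controls
the phases \eqref{eq:phase} of all passages simultaneously. Is there a totally
self-similar $C^\infty$ flow on a closed surface which preserves area?
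\end{problem}

\end{document}
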